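# Signs of the electric-field gradients in YB₄ and YB₆ from powder ¹¹B NMR: a method that needs no structure model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Powder NMR of YB₄ and YB₆ has given the absolute values of the boron electric-field gradients (EFGs), while their signs have been taken from calculations. A double-resonance sequence is proposed that gives the signs at room temperature. Its leading signal is derived exactly for an arbitrary rigid lattice of spins 3/2 with truncated dipolar interactions and ideal selective pulses. Together with the ordinary satellite pattern, this signal is shown to determine uniquely the number of distinct EFGs, their weights and all their signed principal values. The patterns may overlap, and neither atomic positions nor tensor orientations need be known. The signal is of third order in the dipolar coupling, which is proved to be the lowest order possible. Predictions are given for the boron site of YB₆ and the three sites of YB₄. No measurement is reported.

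*Keywords:* Metal borides; Electric-field gradient; Sign of the quadrupole coupling; Powder patterns; NMR

## 1. Introduction

The metal borides YB₄ and YB₆ owe their stability to covalent frameworks of boron octahedra. The EFG at a boron nucleus probes these bonds directly. Its sign tells whether the $p$ charge accumulates along an axis or in the plane normal to it.

Jäger et al. [1] measured $\nu_Q=600\pm15$ kHz for YB₆. They fitted the powder spectrum of YB₄ by three overlapping patterns, with $\nu_Q=515$, 700 and 515 kHz and $\eta=0$, 0.02 and 0.46 for the sites B(1), B(2) and B(3). Their first-principles calculations gave $V_{zz}>0$ for B(2) and $V_{zz}<0$ for all other sites. Since the powder spectra yielded only $|V_{zz}|$ and $\eta$, these signs could not be tested. Later single-crystal work on related borides [2,3] has, to my knowledge, also relied on calculated signs.

Several methods for measuring the sign exist. Satellite intensities give it at very low temperatures [4], and laser–radio-frequency double resonance gives it for suitable optical centres [5]. Residual dipolar splittings under sample spinning are sensitive to it in powders [6–8], but their interpretation involves the orientation of the EFG relative to the bond. Unsigned parameters can be extracted from overlapping patterns by de-Pake-ing for axial tensors [9], or by regularized numerical inversion [10].

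In the present paper it is shown that a room-temperature powder determines the signed EFG of every site without any structural input. The sequence borrows longitudinal storage from Mims ENDOR [11], the labelling of a passive spin from E.COSY [12], and central-line detection of satellite irradiation from work such as Ref. [13]. The truncated dipolar Hamiltonian is that of Kambe and Ollom [14], and dipolar doublets of the ¹¹B central line are known from MgB₂ [15]. The new results are the exact signal (Result 1), its unique inversion (Result 2) and the statement that its order cannot be lowered (Result 3).

## 2. Structural parameters and spin Hamiltonian

Table 1 lists the boron neighbours that follow from the parameters given in Ref. [1]: the optimized ones for YB₆ and the experimental ones for YB₄. Two nuclei are called *like* if their EFG tensors are equal in the crystal frame. The table is needed only for the predictions in Section 3.4.

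**Table 1.** B–B distances below 2.6 Å. An asterisk marks a like neighbour.

| Site | Distances (Å) |
|---|---|
| YB₆, B | 1.630\*, 1.747 (4×), 2.470\* |
| YB₄, B(1) | 1.629\*, 1.750 (4×), 2.389\* |
| YB₄, B(2) | 1.721 (2×), 1.752\* |
| YB₄, B(3) | 1.721, 1.750 (2×), 1.810 (2×), 2.559\* |

Let $\mathbf n$ be the field direction in a crystallite, and orient the quantization axis so that the Zeeman frequency $\omega_0$ is positive. With $\Lambda_i=eQV_i/2\hbar$ and $\omega_i=\mathbf n\cdot\Lambda_i\mathbf n$, spin $i$ has its $(\frac32,\frac12)$ transition at $\omega_0+\omega_i$ and its $(-\frac12,-\frac32)$ transition at $\omega_0-\omega_i$. For ¹¹B, $Q$ is positive [16]. The dipolar couplings are

$$b_{ij}=-D_{ij}P_2(\mathbf n\cdot\mathbf e_{ij}),\qquad D_{ij}=\frac{\mu_0\gamma^2\hbar}{4\pi r_{ij}^3}\equiv\frac{D_0}{r_{ij}^3}>0,$$

where $\mathbf e_{ij}$ is the bond direction and $P_2$ the Legendre polynomial.

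Results 1 and 2 rest on three assumptions.

- **(A1)** The lattice is rigid, the crystallites are randomly oriented, and the high-temperature approximation holds. The spins interact by direct dipolar coupling.
- **(A2)** Dipolar couplings and resonance shifts are negligible compared with the pulse bandwidths. These are negligible compared with the quadrupole frequencies, which are small compared with $\omega_0$.
- **(A3)** There are finitely many different tensors. The principal values of a tensor are never the negatives of its own or of those of another tensor.

Assumption (A3) excludes $\eta=1$, where the sign has no meaning, and two sites that differ in sign alone. The values quoted above for both borides satisfy it.

Let $C_x,C_y,C_z$ be the spin-½ operators of the central levels $m=\pm\frac12$, taken as zero on the outer levels. In the basis $m=\frac32,\dots,-\frac32$ define

$$S=\mathrm{diag}(1,0,0,-1),\qquad q=\mathrm{diag}(1,-1,-1,1),$$

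and $U_+=|\frac32\rangle\langle\frac12|$, $L_+=|-\frac12\rangle\langle-\frac32|$. By (A2), only dipolar terms commuting with the quadrupole interaction are kept. By (A3), for almost every $\mathbf n$ the rotating-frame Hamiltonian is then

$$H=\sum_i\left(\tfrac12\omega_iq_i+Z_i\right)+\sum_{i<j}b_{ij}h_{ij},\tag{1}$$

$$h=2I_z\otimes I_z-2(C_+\otimes C_-+\mathrm{h.c.})-\tfrac32\ell\,(U_+\otimes U_-+L_+\otimes L_-+\mathrm{h.c.}).$$

Here $\ell=1$ for like spins and $\ell=0$ otherwise. The term $Z_i$ is any static odd function of $I_{iz}$. It covers the Knight shift, the second-order quadrupole shift and static local fields from ¹⁰B.

## 3. Electric-field gradients

### 3.1 Proposed experiment

The sequence has three parts. The pulses in the first and third act selectively on the central transition.

1. $90^\circ_y$ – $t_1/2$ – $180^\circ_x$ – $t_1/2$ – $90^\circ_{-y}$.
2. A satellite pulse with a real envelope at the frequency $\omega_0+\Omega$.
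3. $90^\circ_y$ – $t_2$ – detection of the quadrature ($y$) component.

The phase of the first pulse is alternated and the signals are subtracted, so that the initial operator is $\sum_iC_{ix}$. Phase cycling retains only coherence order zero before and after part 2. The receiver phase is fixed by requiring that an isolated line lying $\delta$ above the carrier give $+\sin\delta t_2$.

Let $p(x)$ be the probability that the satellite pulse flips a transition detuned by $x$. On spin $i$ the pulse acts, apart from phases, as a rotation in one of the two satellite transitions. It is convenient to use the signed probability

$$p_i=p(\omega_i-\Omega)-p(-\omega_i-\Omega),$$

in which only one term is present by (A2).

For $N$ spins the signal, in units of the full central-line signal, is

$$G(\Omega)=\frac{8}{N\,4^{N}}\,\mathrm{Tr}(BA').\tag{2}$$

Here $A$ is the operator prepared by part 1, and a prime denotes transformation by the satellite pulse. The operator $B$ is the observable $\sum_iC_{iy}$ propagated backwards through part 3. Both $A$ and $B$ are formed with the rotation $C_x\to C_z$, $C_z\to-C_x$, followed by projection on coherence order zero. The quadrupole term of Eq. (1) commutes with all other terms and with the central pulses, so it enters only through the satellite pulse.

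### 3.2 Calculation of the signal

**Result 1.** *For any arrangement of the spins, any shifts $Z_i$ and any flip probabilities,*

$$\frac{G(\Omega)-G(-\Omega)}2=-\frac{27}{8}\,t_1^2t_2\,\frac1N\sum_i\sum_{j\ne i}\kappa_{ij}\,b_{ij}^3\,p_i\,(1-|p_j|)+O(t^4),\tag{3}$$

*where $\kappa_{ij}=\frac12$ for like spins and $\kappa_{ij}=1$ otherwise, and $t=\max(t_1,t_2)$.*

The derivation has four steps. In the first three, $Z_i=0$.

**(i) One pair.** Let $\boldsymbol\sigma=\mathbf C\otimes1+1\otimes\mathbf C$, and let $E$ exchange the two spins. The pair Hamiltonian is block diagonal.

- If both spins are in outer levels, $\boldsymbol\sigma$ vanishes.
- If both are in central levels, $h=6C_z\otimes C_z-4\sum_\alpha C_\alpha\otimes C_\alpha$. The scalar product commutes with $\boldsymbol\sigma$ and with the first term, and has no effect.
- If one spin is in $m=\pm\frac32$ and the other is central, $h=\pm(3-\frac32\ell E)\,\sigma_z-\frac34\ell E$. The operator $E$ commutes with $\boldsymbol\sigma$.

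In part 1, the echo refocuses the mixed blocks completely. In the central block $\sigma_x$ becomes

$$\sigma_x\cos3bt_1+2(C_y\otimes C_z+C_z\otimes C_y)\sin3bt_1.$$

Storage turns the second term into pure double-quantum coherence, which is discarded. The projector on the central levels of one spin is $(1-q)/2$, so

$$A=\tfrac12(1+\cos3bt_1)\,\sigma_z+\tfrac12(1-\cos3bt_1)\,K,\qquad K=q\otimes C_z+C_z\otimes q.\tag{4}$$

In part 3, the central block gives $\sigma_y$ and $C_x\otimes C_z+C_z\otimes C_x$. Both have coherence order $\pm1$ after the rotation and are discarded. The mixed blocks precess at the frequencies $\pm(3-\frac32\ell E)b$, and therefore

$$B=\sin\!\left[(3-\tfrac32\ell E)\,bt_2\right]W,\qquad W=S\otimes C_z+C_z\otimes S.\tag{5}$$

Since $S$ and $C_z$ are traceless and $SC_z=0$, the partial traces of $W$ and $EW$ vanish. Thus $B$ has no one-spin part.

**(ii) The satellite pulse.** For spin $i$, direct evaluation gives

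$$\mathrm{Tr}\,Sq'=-2p_i,\quad \mathrm{Tr}\,C_zq'=p_i,\quad \mathrm{Tr}\,SC_z'=\tfrac12|p_i|,\quad \mathrm{Tr}\,C_zC_z'=\tfrac14(2-|p_i|).$$

It follows that

$$\mathrm{Tr}\,WK'=-p_i(1-|p_j|)-p_j(1-|p_i|).\tag{6}$$

For a like pair, both spins undergo the same rotation and $\mathrm{Tr}\,EWK'$ is also needed. Because $\mathrm{Tr}\,E(X\otimes Y)=\mathrm{Tr}\,XY$, it is a sum of four traces of the form $\mathrm{Tr}\,(Sq'C_zC_z')$, with $q'$ and $C_z'$ in either order.

Suppose that the $(\frac32,\frac12)$ transition is flipped with probability $p$. Only the off-diagonal elements of that transition contribute. The element of $q'$ has squared modulus $4p(1-p)$, and that of $C_z'$ is $-\frac14$ times it. Each trace therefore equals $-\frac12p(1-p)$. For the other satellite the element of $C_z'$ is $+\frac14$ times that of $q'$, and the sign is reversed. In both cases $\mathrm{Tr}\,EWK'=\mathrm{Tr}\,WK'$.

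The factor $3-\frac32\ell E$ can hence be replaced by $3\kappa$. Equations (4) and (5) give, to leading order,

$$\mathrm{Tr}\,BA'=\tfrac{27}{4}\,\kappa\,b^3t_1^2t_2\,\mathrm{Tr}\,WK'.$$

In Eq. (2) a pair trace is weighted by $1/2N$. Summing over pairs with Eq. (6) gives the right-hand side of Eq. (3).

**(iii) The lattice.** It remains to show that clusters of three or more spins do not contribute. Expand all operators in products of traceless one-spin operators, and call the set of spins in a product its support. Products with different supports are orthogonal. Pulses and phase cycling preserve supports.

Each $h_{jk}$ is a sum of products of two traceless operators. If a support contains exactly one of $j$ and $k$, commutation with $h_{jk}$ enlarges it by the other. If it contains both, at most one is removed, because a commutator is traceless.

Let $A_n$ and $B_n$ be the terms with $n$ dipolar commutators. By step (i), $B_0=A_1=0$. Up to third order, only two kinds of term remain.

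- The first is $\mathrm{Tr}\,B_nA_0'$ with $n\le3$, which requires a one-spin part of $B_n$. By the rules just given, such a part can arise only if all commutators involve the same pair. It then vanishes by Eq. (5).
- The second is $\mathrm{Tr}\,B_1A_2'$. The operator $B_1$ has supports of size two, whereas terms of $A_2$ involving two different pairs have supports of size three.

Only the pair terms of step (ii) survive.

**(iv) Shifts.** The substitution $m\to-m$ on all spins preserves $h$, reverses $Z_i$, and interchanges the satellite pulses at $\Omega$ and $-\Omega$. It preserves the initial operator, reverses the observable, and reverses the phases of the storage and reading pulses.

Each of these two phase reversals changes the sign of the signal, because the operator being rotated has odd coherence order. (The $180^\circ$ pulse preserves this parity, since the number of central spins is conserved.) Hence $G(-\Omega;Z)=-G(\Omega;-Z)$, and the left-hand side of Eq. (3) is even in $Z$.

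Up to third order, the only new terms contain two shifts and at most one dipolar commutator. Without dipolar coupling, $A$ is independent of $Z$ and $B$ is odd in $Z$, so there is no even term. Terms with one dipolar commutator vanish because their supports do not match. This proves Eq. (3).

The lattice sum converges as $\sum r^{-9}$. For a resonant isotope randomly distributed with abundance $c$, the sum over $j$ becomes $c$ times the sum over all sites.

### 3.3 Inversion of the powder spectra

Group the sites into classes $k$ with equal principal values and with weights $w_k$. Define

$$M_k(\mathbf n)=c\sum_j\kappa_{ij}D_{ij}^3\,P_2(\mathbf n\cdot\mathbf e_{ij})^3,\tag{7}$$

written in the principal axes of site $i$ and averaged over the sites of the class. On the unit sphere this is a homogeneous polynomial of degree six. With $\langle\cdot\rangle$ denoting the powder average, put

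$$f(\omega)=\sum_kw_k\big\langle\delta(\omega-\omega_k)+\delta(\omega+\omega_k)\big\rangle,$$

$$g(\omega)=\sum_kw_k\big\langle M_k\,[\delta(\omega-\omega_k)-\delta(\omega+\omega_k)]\big\rangle.$$

The function $f$ is the ordinary satellite pattern. The same sequence measures it, since the in-phase signal at $t_1=t_2=0$ is $1-\frac12\int p(\omega-\Omega)f(\omega)\,d\omega$. To first order in the power of the satellite pulse, the leading term of Eq. (3) averages to

$$\tfrac{27}{8}\,t_1^2t_2\int p(\omega-\Omega)\,g(\omega)\,d\omega.\tag{8}$$

In the limit (A2), scanning $\Omega$ therefore yields $f$ and $g$.

The decisive property of Eq. (7) follows from $\langle P_2^3\rangle=2/35$:

$$\langle M_k\rangle=\frac{2}{35}\,c\,D_0^3\sum_j\kappa_{ij}\,r_{ij}^{-9}>0\qquad\text{for every structure.}\tag{9}$$

**Result 2.** *Among all crystals satisfying (A3), the following hold.*

*(a) The pattern $f$ determines the number of classes and each $w_k$, $|V_{zz}|$ and $\eta$.*

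*(b) The pattern $g$ then determines the sign $s_k$ of $QV_{zz}$ for every class, together with $\langle M_k\rangle$.*

*(c) There are odd polynomials $\phi_k$, depending only on the unsigned parameters, such that $\int\phi_k\,g\,d\omega=s_kw_k\langle M_k\rangle$.*

The proof uses a transform that makes each pattern algebraic; for constant weight it is a classical formula for Dirichlet averages [17]. Let $\Lambda$ have principal values $\lambda_1,\lambda_2,\lambda_3$, and put $\Delta(z)=\prod_\alpha(1-z\lambda_\alpha)$. For a homogeneous polynomial $M$ of degree $2r$ and small $z$, consider

$$\int M(\mathbf x)\,e^{-\mathbf x\cdot(1-z\Lambda)\mathbf x}\,d^3x .$$

In polar coordinates this equals $2\pi\Gamma(r+\frac32)\langle M\,(1-z\,\mathbf n\cdot\Lambda\mathbf n)^{-r-3/2}\rangle$. In Cartesian coordinates, monomials with an odd exponent give zero, and $\prod_\alpha x_\alpha^{2a_\alpha}$ gives $\prod_\alpha\Gamma(a_\alpha+\frac12)(1-z\lambda_\alpha)^{-a_\alpha-1/2}$. Thus

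$$\big\langle M\,(1-z\,\mathbf n\cdot\Lambda\mathbf n)^{-r-3/2}\big\rangle=R(z)\,\Delta(z)^{-1/2},\tag{10}$$

where $R$ is rational and $R(0)=\langle M\rangle$. For $M=1$ and $r=0$, $R=1$.

Next, the functions $\Delta^{-1/2}$ belonging to different principal values are linearly independent over the rational functions. A tensor with $0<\eta<1$ has the three branch points $1/\lambda_\alpha$. An axial tensor has the single branch point $1/\lambda_{zz}$, which fixes the other principal values because the trace is zero. Different triples therefore have different sets of branch points.

Suppose there were a linear relation, and take one with the fewest terms. Some point is a branch point of some but not all of its terms. Analytic continuation around that point reverses exactly those terms. Adding the continued relation to the original gives a shorter non-trivial relation, which is a contradiction.

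Now let $\Delta_k$ refer to the version of the $k$th tensor with $\lambda_{zz}>0$. Equation (10) gives

$$\int\frac{f(\omega)\,d\omega}{(1-z\omega)^{3/2}}=\sum_kw_k\left[\Delta_k(z)^{-1/2}+\Delta_k(-z)^{-1/2}\right],\tag{11}$$

$$\int\frac{g(\omega)\,d\omega}{(1-z\omega)^{9/2}}=\sum_ks_kw_k\left[R_k(z)\Delta_k(z)^{-1/2}-R_k(-z)\Delta_k(-z)^{-1/2}\right].\tag{12}$$

By (A3), all the triples appearing on the right are different, so both expansions are unique. Equation (11) proves (a). In Eq. (12), the coefficient of $\Delta_k(z)^{-1/2}$ takes the value $s_kw_k\langle M_k\rangle$ at $z=0$. By Eq. (9) its sign is $s_k$, which proves (b).

For (c), fix the unsigned parameters and let the $M_k$ range over all homogeneous polynomials of degree six. The resulting functions $g$ form a finite-dimensional space. The uniqueness of Eq. (12) makes $s_kw_k\langle M_k\rangle$ a well-defined linear functional on it. These functions are odd and have bounded support, so one whose odd moments all vanish is zero. The odd moments therefore span the dual space, and the functional is a finite combination of them. This proves (c).

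### 3.4 EFGs: Results and discussion

When the geometry is known, the signs can also be read off at single frequencies. The pattern of class $k$ diverges at $|\lambda_{xx}|$, the smallest principal value in modulus, and $\lambda_{xx}$ has the sign $-s_k$. If no other class diverges there,

$$g(\omega)/f(\omega)\to-s_k\overline M_k\qquad\text{as }\omega\to+|\lambda_{xx}|.\tag{13}$$

For $\eta\neq0$, $\overline M_k$ is the value of $M_k$ along the $x$ principal axis. For $\eta=0$ it is the average over the equator. A bond at an angle $\beta$ to the symmetry axis contributes to this average the factor

$$\overline{P_2^3}=-\tfrac1{16}\,y\,[2y^2+3(1-y)^2],\qquad y=P_2(\cos\beta).$$

For YB₆, for example, the two like neighbours have $y=1$ and the four unlike neighbours have $y=\frac14$. This gives

$$\frac{\overline M}{cD_0^3}=-\frac1{16}\left(1.630^{-9}+2.470^{-9}\right)-4\cdot\frac{29}{1024}\cdot1.747^{-9}\approx-1.5\times10^{-3}\ \text{Å}^{-9}.$$

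Table 2 gives the results for all sites, with $c=0.801$ and $D_0/2\pi=12.37$ kHz Å³. The sums include the neighbours of Table 1. The omitted shells begin at 2.87 Å, where $r^{-9}$ is about 1% of its value for a bond.

The axes of YB₆ and B(1) are fixed by symmetry. Following Ref. [1], B(2) is treated as axial about [001], and the $z$ axis of B(3) is placed along its bond to B(2). The two entries for B(3) refer to the $x$ axis lying along [001] or in the (001) plane.

**Table 2.** Lattice sums in $10^{-3}$ Å$^{-9}$, and the limit (13) in $(2\pi\ \mathrm{kHz})^3$ predicted for the signs calculated in Ref. [1].

| Site | Singularity (kHz) | $\sum\kappa r^{-9}$ | $\overline M/cD_0^3$ | Calculated sign | $g/f$ |
|---|---|---|---|---|---|
| YB₆, B | 300 | 32.7 | −1.5 | − | −2.3 |
| YB₄, B(1) | 258 | 32.3 | −1.4 | − | −2.2 |
| YB₄, B(2) | 350 | 18.3 | +4.1 | + | −6.3 |
| YB₄, B(3) | 139 | 30.2 | −2.1 or −2.4 | − | −3.1 or −3.7 |

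The three singularities of YB₄ are distinct, although B(1) and B(3) have the same $\nu_Q$. If the calculated signs are right, all four singularities point downwards in $g$ on the high-frequency side of the central line. An upward singularity would indicate the opposite sign at that site.

The method also tests the site assignment. B(1) and B(2) have the same multiplicity and both have $\eta\approx0$, so weights and asymmetries do not distinguish them. Their values of $\langle M_k\rangle$, which Result 2 determines, differ by a factor of 1.8.

## 4. Sensitivity to the sign

It is natural to ask whether another sequence could detect the sign at a lower order in the dipolar coupling. The next result does not require (A2) or (A3).

**Result 3.** *Let the Hamiltonian be $H_Q+\varepsilon H_D+H_1(t)$, where $H_Q$ is the quadrupole interaction, $H_D$ the dipolar interaction, and $H_1(t)$ any term linear in the spins. Let the initial deviation from infinite temperature and the observable be linear in the spins. Then reversing all EFGs changes the signal only at order $\varepsilon^3$ or higher.*

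Apply the antiunitary map $\mathbf I\to-\mathbf I$. It preserves $H_Q$ and $H_D$, and it reverses $H_1$, the initial operator and the observable. Since it also conjugates $i$, the propagator becomes that of $-H_Q-\varepsilon H_D+H_1(t)$. The signal is real, so reversing the EFGs is equivalent to reversing $\varepsilon$, and only odd orders are affected.

At $\varepsilon=0$ the propagator is a product of one-spin operators. The first-order term is consequently the overlap of a one-spin operator with operators whose supports have size two, and it vanishes. This proves Result 3. Equation (3) shows that third order is attained.

For the YB₆ singularity and $t_1=t_2=20\ \mu$s, the leading term is about 1.6% of the central-line signal times the fraction of spins flipped. With a tenth of the spins flipped this is of order $10^{-3}$. For comparison, the thermal intensity difference between the two satellites is $3\times10^{-5}$ at 300 K and 96 MHz. The former figure is only an order-of-magnitude estimate, because higher terms in $t$ already matter at these times.

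In the two borides $D/2\pi\le2.9$ kHz and $\nu_Q\ge515$ kHz. A bandwidth of 40 kHz is thus separated from each of these scales by a factor of about 13. Corrections to (A2) from finite pulses have not been calculated here, and neither has the amplification of noise by the polynomials $\phi_k$.

## 5. Summary

For a rigid lattice of spins 3/2 with ideal selective pulses, two room-temperature powder spectra determine the number, weights and signed principal values of all EFGs satisfying (A3). No structure model is needed, because the average of the third-order dipolar signal has the same sign in every crystal. No high-temperature sequence of the kind covered by Result 3 can detect the sign at a lower order. For YB₄ and YB₆, the comparison between NMR and first-principles calculations can thus be extended from $|V_{zz}|$ to $V_{zz}$. Table 2 gives the expected outcome; the measurement itself remains to be made.

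## References

[1] B. Jäger, S. Paluch, W. Wolf, P. Herzig, O.J. Żogał, N. Shitsevalova, Y. Paderno, J. Alloys Compd. 383 (2004) 232; arXiv:cond-mat/0310602.

[2] P. Herzig et al., J. Appl. Phys. 103 (2008) 083534.

[3] O.J. Żogał et al., J. Appl. Phys. 106 (2009) 033514.

[4] A. Abragam, *The Principles of Nuclear Magnetism*, Clarendon Press, Oxford, 1961.

[5] T. Blasberg, D. Suter, Phys. Rev. B 48 (1993) 9524.

[6] R.K. Harris, A.C. Olivieri, Prog. NMR Spectrosc. 24 (1992) 435.

[7] S. Wi, L. Frydman, J. Chem. Phys. 112 (2000) 3248.

[8] F.A. Perras, D.L. Bryce, J. Magn. Reson. 213 (2011) 82.

[9] M. Bloom, J.H. Davis, A.L. MacKay, Chem. Phys. Lett. 80 (1981) 198.

[10] D.J. Srivastava, P.J. Grandinetti, J. Chem. Phys. 153 (2020) 134201.

[11] W.B. Mims, Proc. R. Soc. London A 283 (1965) 452.

[12] C. Griesinger, O.W. Sørensen, R.R. Ernst, J. Am. Chem. Soc. 107 (1985) 6394.

[13] J. Haase, N.J. Curro, R. Stern, C.P. Slichter, Phys. Rev. Lett. 81 (1998) 1489.

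[14] K. Kambe, J.F. Ollom, J. Phys. Soc. Jpn. 11 (1956) 50.

[15] S.H. Baek et al., Phys. Rev. B 66 (2002) 104510.

[16] D. Sundholm, J. Olsen, J. Chem. Phys. 94 (1991) 5051.

[17] B.C. Carlson, *Special Functions of Applied Mathematics*, Academic Press, New York, 1977.
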